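\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cs}{c_{k,\ell}^\ast}
\newcommand{\eu}{\mathrm{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\title{A Short Proof of the Orientability Thresholds\\ for Random Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\small
An $\ell$-orientation of a hypergraph sends every edge to one of its own vertices, with at most $\ell$ edges arriving at any vertex. Fountoulakis, Khosla and Panagiotou determined the density $\cs$ at which a random $k$-uniform hypergraph ceases to have such an orientation, for all $k\ge3$ and $\ell\ge2$. We give a short, self-contained proof of their theorem, which covers all $k\ge 2$ and $\ell\ge1$ with $(k,\ell)\ne(2,1)$ at once. It uses no cores, large deviation estimates, numerical computations, Gibbs measures or graph limits. The main observation is that the largest vertex set maximizing the violation of Hall's condition can only grow when vertices are added, so that it hardly changes in a typical step.
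\end{abstract}

\section{Introduction}

The subject of this paper is the threshold for the orientability of random hypergraphs. A hypergraph is \emph{$\ell$-orientable} if its edges can be distributed among its vertices so that every edge goes to a vertex it contains and every vertex receives at most $\ell$ edges. We write $H_{n,m,k}$ for a uniformly random $k$-uniform hypergraph with vertex set $[n]=\{1,\dots,n\}$ and $m$ distinct edges, and we ask for which $c>0$ the hypergraph $H_{n,\lfloor cn\rfloor,k}$ is $\ell$-orientable with high probability (w.h.p.), that is, with probability tending to $1$ as $n\to\infty$.

For graphs the question was answered by Cain, Sanders and Wormald~\cite{CSW} and by Fernholz and Ramachandran~\cite{FR}. For $\ell=1$ and $k\ge3$ the answer is due to Fountoulakis and Panagiotou~\cite{FP}, Frieze and Melsted~\cite{FM}, and Dietzfelbinger et al.~\cite{DGM}. Gao and Wormald~\cite{GW} treated large $\ell$, and Fountoulakis, Khosla and Panagiotou~\cite{FKP} settled all $k\ge3$ and $\ell\ge2$. The following statement contains the main theorem of~\cite{FKP}, and our contribution is a new proof of it. Here $\Po(x)$ denotes a Poisson variable with mean $x$.

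\begin{theorem}\label{thm:main}
Let $k\ge2$ and $\ell\ge1$ be integers with $(k,\ell)\neq(2,1)$, and put $Q(x,y)=\pr(\Po(x)\ge y)$. The equation
\begin{equation}\label{eq:xi}
k\ell=\frac{x\,Q(x,\ell)}{Q(x,\ell+1)}
\end{equation}
has a unique positive solution $x=\xi^\ast$. With $\cs=\frac{\xi^\ast}{kQ(\xi^\ast,\ell)^{k-1}}$ we have
\[
\lim_{n\to\infty}\pr\left(H_{n,\lfloor cn\rfloor,k}\text{ is $\ell$-orientable}\right)=
\begin{cases}
0,&\text{if }c>\cs,\\
1,&\text{if }c<\cs.
\end{cases}
\]
\end{theorem}

We know of two earlier routes to this result. The proof in~\cite{FKP} starts from a precise description of the $(\ell+1)$-core, counts dense subsets of the core by large deviation estimates, and ends with a long, partly numerical analysis of a function of two variables. Lelarge~\cite{Lel}, building on~\cite{BLS,Sal}, found a more conceptual proof that also handles more general orientations; it was extended further in~\cite{LLM}. He studies a Gibbs measure on degree-constrained subgraphs by means of negative correlation inequalities, shows that the associated recursion has a unique solution on unimodular networks, passes to zero temperature, and evaluates the outcome on Galton--Watson trees. The proof below works directly with finite hypergraphs. Beyond first and second moment bounds, it quotes only Hall's theorem and the Efron--Stein inequality.

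Several of its ingredients are borrowed. Lemma~\ref{lem:lattice} is a standard fact about supermodular functions, see~\cite{Top}, and Lemma~\ref{lem:small} is the usual first moment bound for small dense sets. Lemma~\ref{lem:interpolation} is an instance of the interpolation method~\cite{Gue,FL,BGT}, which Coja-Oghlan, Kang, Krieg and Rolvien~\cite{CKKR} used in place of the core for random $k$-XORSAT. Adding a single vertex is the cavity method, in the spirit of Aizenman, Sims and Starr~\cite{ASS}. The closest rigorous uses of it are those for sparse random matrices~\cite{ACGM,CEGHR,CKKR}: our set $S(G)$ plays the part of their frozen variables, and our pigeonhole step resembles the proof of their pinning lemma. Proposition~\ref{prop:bethe} is a formula of Bethe type, related to the formula for trees in~\cite{Lel}. What shortens the argument is that this formula holds for every finite hypergraph and that $S(G)$ is monotone in $G$. Neither a perturbation of the model nor a limit object is then needed.

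\subsection{Applications}

We recall the interpretations of Theorem~\ref{thm:main} given in~\cite{FKP}.

\paragraph{Cuckoo Hashing} Regard vertices as buckets of capacity $\ell$ and edges as keys, each with $k$ random admissible buckets~\cite{PR,DGM}. An orientation is a legal placement of the keys, so the table can hold $(\cs+o(1))n$ of them.

\paragraph{Load Balancing and Parallel Disks} If the vertices are machines or disks~\cite{SEK}, and each job or requested block is available at $k$ random ones, then $\cs$ is the largest density below which a schedule of maximum load at most $\ell$ exists w.h.p.

\section{Outline of the Proof \& The Upper Bound}

From now on $k$ and $\ell$ are as in Theorem~\ref{thm:main}; equivalently, they are positive integers with $(k-1)\ell\ge2$. Our hypergraphs may have repeated edges and non-empty edges of different sizes, and edges are always counted with multiplicity. For a vertex set $U$ of a hypergraph $G$, let $e_G(U)$ be the number of edges contained in $U$. We define the \emph{excess} of $U$ and the \emph{deficiency} of $G$ by
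\[
f_G(U)=e_G(U)-\ell|U|\qquad\text{and}\qquad D(G)=\max_U f_G(U).
\]
The empty set shows that $D(G)\ge0$. We split Theorem~\ref{thm:main} into two statements.

\begin{theorem}\label{thm:above}
If $c>\cs$, then w.h.p.\ some vertex set of $H_{n,\lfloor cn\rfloor,k}$ has positive excess.
\end{theorem}

\begin{theorem}\label{thm:below}
If $c<\cs$, then w.h.p.\ every non-empty vertex set of $H_{n,\lfloor cn\rfloor,k}$ has negative excess.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The claim about~\eqref{eq:xi} is part of Lemma~\ref{lem:value} below. Give each vertex $\ell$ slots. An $\ell$-orientation amounts to a matching of all edges to slots at their own vertices. By Hall's theorem one exists if and only if every family of $t$ edges covers at least $t/\ell$ vertices, that is, if and only if no vertex set has positive excess. Now apply Theorems~\ref{thm:above} and~\ref{thm:below}.
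\end{proof}

Both theorems come from comparing the expected deficiency with one explicit function $\Phi_c$. We will see that, up to small errors, the deficiency per vertex is at least $\Phi_c(s)$ for every $s$, and at most $\ex\,\Phi_c(\sigma)$, where $\sigma n$ is the size of the largest set of maximum excess. Above $\cs$ the function takes a positive value, which forces a positive deficiency. Below $\cs$ it is negative away from $0$, and then $D\ge0$ forces $\sigma$ to be close to $0$.

\subsection{The Value of $\cs$ and the Proof of Theorem~\ref{thm:above}}

We begin with the tools that are common to both theorems.

\subsubsection*{The Poisson Model}

Fix $c>0$ and set $p=c\,k!/n^{k-1}$. Let $Z_e$, for $e$ ranging over the $k$-sets of positive integers, be independent $\Po(p)$ variables. Let $G_j$ be the hypergraph on $[j]$ that has $Z_e$ copies of each $k$-set $e\subseteq[j]$. Note that $p$ depends on $n$ but not on $j$, so $G_{j-1}$ is $G_j$ with the vertex $j$ and its edges deleted. Uniformly for integers $0\le u\le 2n$,
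\begin{equation}\label{eq:binom}
p\binom{u}{k-1}=ck\Big(\frac un\Big)^{k-1}+O(1/n)
\qquad\text{and}\qquad
p\binom uk=cn\Big(\frac un\Big)^k+O(1).
\end{equation}
Implicit constants may depend on $k$, $\ell$ and $c$. We will use two identities for $Z\sim\Po(x)$ and a function $\varphi$ of at most linear growth, both immediate from the series for the expectation:
\begin{align}
\ex\big[Z\,\varphi(Z-1)\big]&=x\,\ex\,\varphi(Z),\label{eq:shift}\\
\frac{d}{dx}\,\ex\,\varphi(Z)&=\ex\big[\varphi(Z+1)-\varphi(Z)\big].\label{eq:derivative}
\end{align}

\begin{proposition}\label{prop:models}
Obtain $\overline G$ from $G_n$ by keeping only one copy of each edge. The expected number of discarded copies is $O(1)$. If $0<c'<c<c''$, then there is a coupling in which w.h.p.
\[
H_{n,\lfloor c'n\rfloor,k}\subseteq\overline G\subseteq H_{n,\lfloor c''n\rfloor,k}.
\]
\end{proposition}

\begin{proof}
The expected number of discarded copies is at most $\sum_{e\subseteq[n]}\ex\binom{Z_e}2=\binom nk p^2/2=O(1)$. The number $M$ of edges of $\overline G$ is thus binomial with mean $cn+O(1)$, so w.h.p.\ $c'n\le M\le c''n$. Given $M$, the hypergraph $\overline G$ is uniformly distributed. Hence we may realize all three hypergraphs as initial segments of one uniformly random ordering of the $k$-subsets of $[n]$, independent of $M$.
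\end{proof}

\subsubsection*{Sets of Maximum Excess}

Call $U$ \emph{optimal} for $G$ if $f_G(U)=D(G)$. We write $G\subseteq G'$ if $G'$ arises from $G$ by adding vertices and edges, and $G+e$ and $G-e$ for the result of adding and removing one copy of $e$.

\begin{lemma}\label{lem:lattice}
With respect to inclusion, every hypergraph $G$ has a smallest optimal set $A(G)$ and a largest optimal set $S(G)$. Moreover,
\begin{enumerate}
\item[(a)] if $G\subseteq G'$, then $S(G)\subseteq S(G')$;
\item[(b)] $D(G+e)-D(G)$ equals $1$ if $e\subseteq S(G)$, and $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G\subseteq G'$, and let $U$ and $U'$ be optimal for $G$ and $G'$, respectively. Every edge of $G'$ contributes at least as much to $e_G(U\cap U')+e_{G'}(U\cup U')$ as to $e_G(U)+e_{G'}(U')$. Since also $|U\cap U'|+|U\cup U'|=|U|+|U'|$, we get
\[
f_G(U\cap U')+f_{G'}(U\cup U')\ge f_G(U)+f_{G'}(U')=D(G)+D(G').
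\]
So $U\cap U'$ is optimal for $G$ and $U\cup U'$ is optimal for $G'$. The case $G=G'$ gives the existence of $A(G)$ and $S(G)$, and the choice $U=S(G)$ gives~(a). Adding $e$ raises the excess of the sets containing $e$ by one and changes no other excess. As excesses are integers, the maximum rises if and only if some optimal set contains $e$. This is~(b).
\end{proof}

\subsubsection*{The Critical Density}

Write $y^+=\max\{y,0\}$, and for $x,s\ge0$ define
\[
\psi(x)=\ex\,(\Po(x)-\ell)^+\qquad\text{and}\qquad
\Phi_c(s)=\psi(cks^{k-1})-(k-1)cs^k.
\]
By~\eqref{eq:shift} and~\eqref{eq:derivative},
\begin{equation}\label{eq:psi}
\psi(x)=xQ(x,\ell)-\ell Q(x,\ell+1)\qquad\text{and}\qquad\psi'(x)=Q(x,\ell)\in[0,1].
\end{equation}
The next lemma contains all the calculus that we need.

\begin{lemma}\label{lem:value}
Equation~\eqref{eq:xi} has a unique positive solution $\xi^\ast$. For all $c>0$ and $s\ge0$,
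\[
\Phi_c(s)\le(k-1)c\left(\big(c/\cs\big)^{1/(k-1)}-1\right)s^k,
\]
and equality holds at the positive value of $s$ for which $cks^{k-1}=\xi^\ast$.
\end{lemma}

\begin{proof}
Let $r=k/(k-1)$, so that $1<r<\ell+1$. We have $\psi(x)\le x$, and $\psi(x)=O(x^{\ell+1})$ as $x\to0$. Hence the positive function $\psi(x)/x^r$ tends to $0$ at both ends of $(0,\infty)$, and it attains its maximum at a point where $x\psi'(x)=r\psi(x)$. By~\eqref{eq:psi} this equation is equivalent to~\eqref{eq:xi}. There is no second solution: the right-hand side of~\eqref{eq:xi} is the mean of $\Po(x)$ conditioned to exceed $\ell$, and its derivative with respect to $\ln x$ is the variance of that distribution, which is positive.

Thus $\psi(x)\le\psi(\xi^\ast)(x/\xi^\ast)^r$ for all $x\ge0$, with equality at $\xi^\ast$. With $q=Q(\xi^\ast,\ell)$ we have $\xi^\ast=\cs kq^{k-1}$ and $\psi(\xi^\ast)=\xi^\ast q/r=(k-1)\cs q^k$. Taking $x=cks^{k-1}$ yields
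\[
\psi(cks^{k-1})\le(k-1)\cs\big(c/\cs\big)^rs^k=(k-1)c\big(c/\cs\big)^{1/(k-1)}s^k.\qedhere
\]
\end{proof}

\subsubsection*{Bounding the Deficiency from Below}

We compare $G_n$ with a hypergraph whose edges are single vertices.

\begin{lemma}\label{lem:interpolation}
For every $s\ge0$ we have $\ex\,D(G_n)\ge n\Phi_c(s)-O(1)$.
\end{lemma}

\begin{proof}
Let $\lambda=cks^{k-1}$. For $t\in[0,1]$ let $F_t$ be the hypergraph on $[n]$ with $\Po(tp)$ copies of each $k$-set and $\Po((1-t)\lambda)$ copies of each singleton, all independently. Then $F_1$ is distributed as $G_n$. In $F_0$ the excess is additive over the vertices, so $\ex\,D(F_0)=n\psi(\lambda)$. Put $\sigma_t=|S(F_t)|/n$. By~\eqref{eq:derivative}, Lemma~\ref{lem:lattice}(b) and~\eqref{eq:binom},
\[
\frac d{dt}\,\ex\,D(F_t)=\ex\left[p\binom{|S(F_t)|}k-\lambda|S(F_t)|\right]
=cn\,\ex\big[\sigma_t^k-ks^{k-1}\sigma_t\big]+O(1),
\]
uniformly in $t$. By convexity, $y^k-ks^{k-1}y\ge-(k-1)s^k$ for all $y\ge0$. Integrating over $t$ proves the lemma.
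\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:above}]
Given a density $c''>\cs$, fix $c\in(\cs,c'')$. By Lemmas~\ref{lem:value} and~\ref{lem:interpolation} there is a $\gamma>0$ with $\ex\,D(G_n)\ge\gamma n$ for large $n$. The Efron--Stein inequality~\cite[Theorem~3.1]{BLM} states that a square-integrable function $W$ of finitely many independent variables satisfies $\Var\,W\le\frac12\sum_i\ex(W-W_i)^2$, where $W_i$ is obtained by resampling the $i$th variable. One copy of an edge changes the deficiency by at most one, so
\[
\Var\,D(G_n)\le\sum_{e\subseteq[n]}\Var\,Z_e=p\binom nk\le cn.
\]
By Chebyshev's inequality, w.h.p.\ $D(G_n)\ge\gamma n/2$. By Proposition~\ref{prop:models}, w.h.p.\ at most $\sqrt n$ copies are discarded in forming $\overline G$, and $\overline G\subseteq H_{n,\lfloor c''n\rfloor,k}$. Hence w.h.p.\ $D(H_{n,\lfloor c''n\rfloor,k})>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:below}}

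Our aim is to show that w.h.p.\ $S(G_n)$ is empty. We start with a deterministic bound on the deficiency. Call an edge $e$ of $G$ \emph{blocked} if $e\subseteq S(G-e)$. Let $b(G)$ be the number of blocked edges, and let $b_v(G)$ be the number of those that contain the vertex $v$.

\begin{proposition}\label{prop:bethe}
Every $k$-uniform hypergraph $G$ satisfies
\[
D(G)\le\sum_v\big(b_v(G)-\ell\big)^+-(k-1)\,b(G).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lattice}(b), an edge is blocked exactly when its removal lowers the deficiency. This happens exactly when it lies in every optimal set, that is, in $A=A(G)$. So $b(G)=e_G(A)$ and $\sum_{v\in A}b_v(G)=k\,b(G)$, which gives
\[
D(G)=b(G)-\ell|A|=\sum_{v\in A}\big(b_v(G)-\ell\big)-(k-1)\,b(G).\qedhere
\]
\end{proof}

Next we rule out small sets of non-negative excess. Any positive $\delta$ will do for our purposes.

\begin{lemma}\label{lem:small}
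For every $c>0$ there is a $\delta>0$ such that w.h.p.\ every set $U\subseteq[n]$ with $1\le|U|\le\delta n$ has negative excess in $G_n$.
\end{lemma}

\begin{proof}
The number of edges inside a given $u$-set is Poisson with mean $\mu\le cu(u/n)^{k-1}$, and $\pr(\Po(\mu)\ge t)\le\mu^t/t!\le(\eu\mu/t)^t$ for integers $t\ge1$. Put $K=\eu(\eu c/\ell)^\ell$ and $\delta=\min\{1,1/(2K)\}$. As $(k-1)\ell\ge2$, for $1\le u\le\delta n$ the expected number of $u$-sets containing at least $\ell u$ edges is at most
\[
\Big(\frac{\eu n}u\Big)^u\left(\frac{\eu c}\ell\Big(\frac un\Big)^{k-1}\right)^{\ell u}
\le\Big(\frac{Ku}n\Big)^u\le\frac{Ku}n\,2^{1-u}.
\]
These bounds sum to $O(1/n)$.
\end{proof}

The main step is to take expectations in Proposition~\ref{prop:bethe}. We do so at a moment when the arrival of a new vertex has little effect on the largest optimal set.

\begin{lemma}\label{lem:cavity}
For every $c>0$ there is a non-random $j\in\{n+1,\dots,2n\}$ such that $\sigma=|S(G_{j-1})|/n$ satisfies
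\[
\ex\,D(G_j)\le n\,\ex\,\Phi_c(\sigma)+O(\sqrt n).
\]
\end{lemma}

\begin{proof}
Write $S_i=S(G_i)$ and $\Lambda_i=p\binom{|S_i|}{k-1}$. By Lemma~\ref{lem:lattice}(a) the sets $S_i$ increase with $i$, so by~\eqref{eq:binom} we have $0\le\Lambda_n\le\dots\le\Lambda_{2n}=O(1)$. The pigeonhole principle gives a $j$ with $n<j\le n+\lceil\sqrt n\,\rceil$ and
\begin{equation}\label{eq:stable}
\ex\,\Lambda_j-\ex\,\Lambda_{j-1}=O(n^{-1/2}).
\end{equation}

We first count all blocked edges. Fix a $k$-set $e\subseteq[j]$, condition on the multiplicities of all other $k$-sets, and apply~\eqref{eq:shift} to $Z_e$, with $\varphi(z)$ the indicator that $e$ lies in the largest optimal set when its multiplicity is $z$. This shows that the expected number of blocked copies of $e$ in $G_j$ is $p\,\pr(e\subseteq S_j)$. Summing over $e$ and using $S_j\supseteq S_{j-1}$ and~\eqref{eq:binom}, we obtain
\begin{equation}\label{eq:edges}
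\ex\,b(G_j)=p\,\ex\binom{|S_j|}k\ge cn\,\ex\,\sigma^k-O(1).
\end{equation}

We now turn to the blocked edges at the last vertex. Among the edges $e$ of $G_j$ that contain $j$, let
\[
X\text{ count those with }e\setminus\{j\}\subseteq S_{j-1},\qquad
Y\text{ count those with }e\setminus\{j\}\subseteq S(G_j-e).
\]
By definition $b_j(G_j)\le Y$. For each such $e$ we have $G_{j-1}\subseteq G_j-e$, so Lemma~\ref{lem:lattice}(a) gives $X\le Y$. The edges at $j$ are independent of $G_{j-1}$, so conditionally on $G_{j-1}$ the variable $X$ is distributed as $\Po(\Lambda_{j-1})$. Finally, applying~\eqref{eq:shift} as before,
\[
\ex\,Y=p\,\ex\binom{|S_j\setminus\{j\}|}{k-1}\le\ex\,\Lambda_j.
\]
Since $(Y-\ell)^+\le(X-\ell)^++(Y-X)$, these facts combine to give
\begin{equation}\label{eq:vertex}
\ex\big(b_j(G_j)-\ell\big)^+\le\ex\,\psi(\Lambda_{j-1})+\ex\,\Lambda_j-\ex\,\Lambda_{j-1}
=\ex\,\psi(ck\sigma^{k-1})+O(n^{-1/2}),
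\end{equation}
where the last step uses~\eqref{eq:stable}, \eqref{eq:binom} and $0\le\psi'\le1$.

By symmetry, the bound~\eqref{eq:vertex} holds for each of the $j=n+O(\sqrt n)$ vertices of $G_j$, and its right-hand side is $O(1)$ because $\sigma\le2$. Inserting~\eqref{eq:edges} and~\eqref{eq:vertex} into Proposition~\ref{prop:bethe} yields
\[
\ex\,D(G_j)\le n\,\ex\,\psi(ck\sigma^{k-1})-(k-1)cn\,\ex\,\sigma^k+O(\sqrt n)
=n\,\ex\,\Phi_c(\sigma)+O(\sqrt n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
Given a density $c'<\cs$, fix $c\in(c',\cs)$. By Lemma~\ref{lem:value} there is an $\eta>0$ such that $\Phi_c(s)\le-\eta s^k$ for all $s\ge0$. The deficiency is non-negative, so Lemma~\ref{lem:cavity} implies that $\eta\,\ex\,\sigma^k=O(n^{-1/2})$. Let $\delta$ be as in Lemma~\ref{lem:small}. Since $S(G_n)\subseteq S(G_{j-1})$, Markov's inequality gives
\[
\pr\big(|S(G_n)|>\delta n\big)\le\delta^{-k}\,\ex\,\sigma^k=o(1).
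\]
But $S(G_n)$ has non-negative excess, so by Lemma~\ref{lem:small} it is w.h.p.\ empty. In that case the empty set is the only optimal set, and every other set has negative excess. This property survives the deletion of edges, so by Proposition~\ref{prop:models} it holds w.h.p.\ for $H_{n,\lfloor c'n\rfloor,k}$.
\end{proof}

We close with two by-products of the proof. First, as $D(G_n)\le D(G_j)$, Lemmas~\ref{lem:interpolation} and~\ref{lem:cavity} show that $\ex\,D(G_n)=n\max_{s\ge0}\Phi_c(s)+O(\sqrt n)$ for every $c>0$. The limit of the deficiency per vertex was found, in a different form, by Lelarge~\cite{Lel}. Second, all error terms above are uniform for $c$ near $\cs$, while $\gamma$ and $\eta$ can be taken of order $|c-\cs|$. So let $\eps=\eps(n)\to0$ with $\eps\sqrt n\to\infty$. Running the two proofs with $c=\cs\pm\eps/2$ shows that $H_{n,m,k}$ is w.h.p.\ $\ell$-orientable for $m\le(\cs-\eps)n$, and w.h.p.\ not $\ell$-orientable for $m\ge(\cs+\eps)n$.

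\end{document}
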